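\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\DT}{\mathrm{DT}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Quantum cluster algebras and exact traces]
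{Quantum cluster algebras and exact traces: The Gaiotto--Kim conjecture for Argyres--Douglas theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the trace of the unitary operator attached to a periodic cluster transformation
whose tropicalization has no nonzero fixed point.
With the noncompact quantum dilogarithm, the trace equals its one-loop approximation, up to a phase,
for every value of the quantization parameter.
With the tetrahedron index, it equals one.
As an application we prove the identities predicted by Gaiotto and Kim for all Argyres--Douglas theories
$(G,A_{\ell-1})$ with $\ell$ prime to the Coxeter number of $G$.
In particular, the trace of the monodromy operator has the modulus of the vacuum entry of the modular
$S$-matrix of a $W$-algebra minimal model.
Mizuno's conjecture on the exponents of $Y$-systems is proved for the same pairs.
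\end{abstract}

\maketitle

\section{Introduction}

The monodromy operator, studied in \cite{CNV10}, collects the BPS particles of a four dimensional
$\mathcal{N}=2$ theory into one product of quantum dilogarithms.
Our subject is the following version of it, due to Gaiotto and Kim \cite{GK24}:
\begin{equation}\label{eq:Phi}
\Phi=\varphi(-\hat x_{\gamma_M})\cdots\varphi(-\hat x_{\gamma_1})\,
\varphi(\hat x_{\gamma_M})\cdots\varphi(\hat x_{\gamma_1}).
\end{equation}
Here $\varphi$ is the noncompact quantum dilogarithm with parameter $\bb>0$, the vectors
$\gamma_1,\ldots,\gamma_M$ are the charges of the particles in a finite chamber, and the $\hat x_\gamma$ are
linear in the position and momentum operators on $L^2(\R^d)$.
Using the tetrahedron index of \cite{DGG13} in place of $\varphi$, one gets a second operator $\Phi^{\ind}$.
It depends on a parameter $q$ and acts on the $\ell^2$ space of the charge lattice.

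Gaiotto and Kim proposed that, for an Argyres--Douglas theory, the traces of these operators are the partition
functions on $S^3$ and $S^2\times S^1$ of a topological field theory attached to the chiral algebra.
Consider the theory $(G,A_{\ell-1})$, where $G$ is an $ADE$ diagram of rank $r$ and Coxeter number $h$, and
$\gcd(h,\ell)=1$. Its chiral algebra is identified in \cite{CS16,SXY17} with the minimal model $W_G(h,h+\ell)$.
If $S_{00}$ denotes the vacuum entry of the modular $S$-matrix of this model, the proposal predicts
\begin{equation}\label{eq:GK}
|\Tr\Phi|=|S_{00}|\quad\text{for all }\bb,\qquad\qquad \Tr\Phi^{\ind}=1\quad\text{for all }q.
\end{equation}
We call \eqref{eq:GK} the Gaiotto--Kim conjecture.
Both operators are unitary, so the existence of the traces is part of the problem.

Evidence for the conjecture, and for its extensions to powers of $\Phi$ and to line operators, is given in
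\cite{GK24,GJKK25,KK25,CKK26,KS26}.
These works pass from the monodromy to an abelian Chern--Simons matter theory, which is then analyzed in
examples or in special families such as $(A_1,A_{2n})$.
The idea that fixed points on a Coulomb branch govern the modular data is older; see \cite{CNV10,DGNPY20}.
Traces of more general cluster transformations were proposed as partition functions in \cite{TY11,TY14}.
We know of no earlier proof of \eqref{eq:GK} for general $G$ and $\ell$.

Our starting point is the method by which Inoue, Kuniba and Terashima solved the tetrahedron and 3D reflection
equations \cite{IKT24}.
They realize the quantum $y$-variables in a Weyl algebra in such a way that a cluster transformation,
with its monomial part, is the adjoint action of a single operator.
A period of the tropical $y$-variables then yields an identity for the operators themselves.
Related operator identities appear in \cite{FG09,KN11}.
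For a cluster transformation $g$ of finite order $n$, the identity says that the $n$th power of the
corresponding operator $U$ is a scalar.

The new step is to differentiate this identity with respect to the quantization parameter.
Suppose that the tropicalization of $g$ fixes no point but the origin.
Then the matrix of $U$ in coherent states is concentrated along a graph that leaves the diagonal at a linear
rate. Hence $U$ has a trace, the trace is cyclic, and the differentiated identity shows that its modulus
is constant in $\bb$.
In coordinates centered at the fixed point $x^0$ of $g$, the family extends to $\bb=0$, where $U$ becomes metaplectic.
We obtain in Theorem \ref{thm:trace} the exact formula
\[
|\Tr U|=\det(1-dg_{x^0})^{-1/2}\qquad(\bb>0),
\]
which has the shape of the Atiyah--Bott formula \cite{AB68}.
For the tetrahedron index the same argument leads to $q=0$, where the operator is a permutation matrix
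with one fixed point (Theorem \ref{thm:index}).
Our main result is Theorem \ref{thm:main}. With $p=h+\ell$, it states that for every $k$ prime to $p$,
\[
|\Tr\Phi^k|=p^{-r/2}\prod_{\alpha>0}2\Bigl|\sin\frac{\pi kh\hgt\alpha}{p}\Bigr|,
\qquad \Tr(\Phi^{\ind})^k=1,
\]
where $\alpha$ runs over the positive roots of $G$. The case $k=1$ is \eqref{eq:GK}.

\bigskip

The plan of the paper is as follows.
In \S\ref{s:basic} we recall mutation loops and their realization in the Weyl algebra.
In \S\ref{s:trace} we define the trace and prove that it is rigid.
In \S\ref{s:nc} and \S\ref{s:index} we evaluate it for the two kinds of dilogarithms.
In \S\ref{s:AD} we compute the linearization of the $Y$-system of type $(G,A_{\ell-1})$ at its fixed point
and deduce the conjecture.
Appendix \ref{s:app} contains the formula for $\varphi$ used in \S\ref{s:nc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic facts on mutation loops}\label{s:basic}

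\subsection{Mutation loops and their fixed points}

Let $B=(b_{ij})_{i,j\in I}$ be a nonzero skew-symmetric integer matrix, and put
$\langle\gamma,\delta\rangle=\gamma\cdot B\delta$.
We use the logarithms $x=(x_i)\in\R^I$ of the positive $y$-variables, and write
$L(s)=\log(1+e^s)$ and $[s]_+=\max(s,0)$.
For $c\in\Z^I$ and $k\in I$ define
\[
N_c(x)=x-L(c\cdot x)\,Bc,\qquad
(A_kx)_i=\begin{cases}-x_k& i=k,\\ x_i+[b_{ik}]_+x_k& i\ne k.\end{cases}
\]
The mutation at $k$ sends $(B,x)$ to $(A_kBA_k^T,\,A_kN_{e_k}(x))$, where $e_k$ is the $k$th unit vector.
The map $A_k$ is its monomial part.

A \emph{mutation loop} is a sequence of mutations and permutations of $I$ that returns $B$ to itself.
Moving the linear maps to the left, we write its action on $\R^I$ as
\begin{equation}\label{eq:g}
g=A\circ N_{c_M}\circ\cdots\circ N_{c_1},\qquad ABA^T=B.
\end{equation}
The tropicalization $g^{\trop}$ is obtained by replacing $L(s)$ with $[s]_+$.
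It is positively homogeneous. Both $g$ and $g^{\trop}$ are Lipschitz, and their difference is bounded.

Let $V=B\R^I$ and $\dim V=2d$.
The symplectic leaves of the bracket $\{x_i,x_j\}=b_{ij}$ are the translates of $V$.
We fix a leaf $X$ with $AX=X$, for instance $X=V$.
Then $g$ is a symplectomorphism of $X$, and $dg$ will mean its differential along $X$.
We call the loop \emph{periodic} if $g^n=\mathrm{id}$ on $\R^I$ for some $n\ge1$, and \emph{regular} if
$g^{\trop}$ has no fixed point in $V\setminus\{0\}$.

\begin{lem}\label{lem:fixed}
(i) For a regular loop there are $c,C>0$ with $|g(x)-x|\ge c|x|-C$ on $X$.

(ii) A regular periodic loop has exactly one fixed point $x^0$ in $X$.
Moreover $\det(1-dg_{x^0})>0$, and $|g(x)-x|\ge c|x-x^0|$ on $X$ for some $c>0$.
\end{lem}

\begin{proof}
Write $x=x_*+v$ with $x_*\in X$ fixed and $v\in V$.
Then $x-g(x)=v-g^{\trop}(v)+O(1)$, and (i) follows by homogeneity.

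The fixed set of a symplectomorphism of finite order is a symplectic submanifold with tangent spaces
$\ker(1-dg)$. It is compact by (i), and the symplectic form of $X$ is exact, so it is finite.
At a fixed point the eigenvalues of $dg$ are roots of unity other than $1$, whence $\det(1-dg)>0$.
The number of fixed points is therefore the degree of the proper map $\mathrm{id}-g$, which equals that of
$\mathrm{id}-g^{\trop}$ on $V$.
The function $\sum_{j=0}^{n-1}|(g^{\trop})^j(v)|$ is positively homogeneous and $g^{\trop}$-invariant.
So $v=t\,g^{\trop}(v)$ with $v\neq0$ and $0\le t\le1$ forces $t=1$, which regularity excludes.
Hence the degree is one.
The last inequality holds near $x^0$ by nondegeneracy, near infinity by (i), and in between by compactness.
\end{proof}

\subsection{Realization in the Weyl algebra}

Let $\mathcal{T}$ be the quantum torus over $\Z[q^{\pm1}]$ with basis $Y^\gamma$ $(\gamma\in\Z^I)$ and
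product $Y^\gamma Y^\delta=q^{\langle\gamma,\delta\rangle}Y^{\gamma+\delta}$.
With $\Psi_q(Y)=\prod_{j\ge0}(1+q^{2j+1}Y)^{-1}$, the quantum cluster transformation of the loop is
\begin{equation}\label{eq:gstar}
g^*=\Ad\bigl(\Psi_q(Y^{c_1})\cdots\Psi_q(Y^{c_M})\bigr)\circ\bigl(Y^\gamma\mapsto Y^{A^T\gamma}\bigr).
\end{equation}

Let $\hat w=(\hat u_1,\ldots,\hat u_d,\hat p_1,\ldots,\hat p_d)$ be the canonical operators on $L^2(\R^d)$,
with $[\hat u_j,\hat p_k]=\ii\delta_{jk}$.
For $z\in\R^{2d}$ let $W(z)$ be the Weyl operator with $W(z)^{-1}\hat wW(z)=\hat w+z$.
Choose an origin $x^0\in X$ and a linear isomorphism $\iota:\R^{2d}\to V$ such that
\begin{equation}\label{eq:xhat}
\hat x=x^0+\ve\,\iota(\hat w),\qquad \ve=\sqrt{2\pi}\,\bb,
\end{equation}
satisfies $[\hat x_i,\hat x_j]=\ii\ve^2b_{ij}$. Put $\hat x_\gamma=\gamma\cdot\hat x/(2\pi\bb)$.
The monomial part $A$ is an affine symplectic map of $X$.
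Hence there is a product $P$ of a Weyl operator and a metaplectic operator, unique up to a phase, with
$P^{-1}\hat xP=A\hat x$. The operator of the loop is
\begin{equation}\label{eq:U}
U=P\,\varphi(\hat x_{c_M})\cdots\varphi(\hat x_{c_1}).
\end{equation}

\begin{thm}[\cite{FG09,KN11}]\label{thm:period}
If $g^n=\mathrm{id}$ on $\R^I$, then $(g^*)^n=\mathrm{id}$, and $U^n$ is a scalar for every $\bb>0$.
\end{thm}

In \cite[Theorem 4.5]{KN11} each mutation is decomposed according to its tropical sign.
The monomial parts then multiply to the identity, and the dilogarithms multiply to $1$.
By the inversion relation \eqref{eq:inv}, a different choice of signs changes the operator by a phase only.
The representation used there is a direct integral over all leaves.
The identity holds on each leaf, because the dilogarithms depend strongly continuously on the leaf.

\subsection{Monodromy operator}\label{ss:mono}

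A finite chamber of the BPS quiver $B$ is a maximal green sequence \cite{Ke11}, and the charges
$\gamma_1,\ldots,\gamma_M$ are the $c$-vectors at which it mutates.
After a permutation it is a loop with $c_t=\gamma_t$ and $A=-1$.
The resulting map $\DT$, the Donaldson--Thomas transformation, does not depend on the sequence.
Running the loop twice gives $g=\DT^2$ and $A=1$.
Every leaf is preserved, and \eqref{eq:U} with $P=1$ is the operator $\Phi$ of \eqref{eq:Phi}.
The choice of a leaf is the choice of mass parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traces and their rigidity}\label{s:trace}

\subsection{Operators carried by a map}

We treat two settings together.
\begin{itemize}
\item[(a)] The Hilbert space is $L^2(\R^d)$ and $\cS$ is the Schwartz space.
We put $Z=\R^{2d}$ and $|z\rangle=W(z)|0\rangle$, where $|0\rangle$ is the normalized Gaussian.
The measure $dz$ is $(2\pi)^{-d}$ times Lebesgue measure.
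\item[(b)] The Hilbert space is $\ell^2(Z)$ with $Z=\Z^I$, and $\cS$ is the space of rapidly decreasing sequences.
The $|z\rangle$ form the standard basis, and $dz$ is the counting measure.
\end{itemize}
In both cases $\psi=\int|z\rangle\langle z|\psi\rangle\,dz$ for $\psi\in\cS$, with convergence in $\cS$.

We say that a continuous operator $T$ on $\cS$ is \emph{carried by} a Lipschitz map $\chi:Z\to Z$ if there is
$\kappa\ge0$ such that
\begin{equation}\label{eq:carried}
|\langle w|T|z\rangle|\le C_s\,(1+|z|)^\kappa\,(1+|w-\chi(z)|)^{-s}\qquad\text{for all }s>0.
\end{equation}
For $\kappa=0$ in setting (a), estimates of this kind were introduced in time-frequency analysis; see \cite{CGNR13}.
The property is unchanged if $\chi$ is replaced by a Lipschitz map at bounded distance from it.
We call $\chi$ \emph{displacing} if $|\chi(z)-z|\ge c|z|-C$ with $c>0$.
If $T$ is carried by a displacing map, then
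\begin{equation}\label{eq:Tr}
\Tr T:=\int\langle z|T|z\rangle\,dz
\end{equation}
converges absolutely.
For families, ``uniformly'' means that all these constants, the Lipschitz constant and a bound for
$|\chi(0)|$ can be chosen independently of the parameter.

\begin{lem}\label{lem:product}
If $T_1,T_2$ are carried by $\chi_1,\chi_2$, then $T_1T_2$ is carried by $\chi_1\chi_2$, and this holds uniformly
in families. If $\chi_1\chi_2$ and $\chi_2\chi_1$ are displacing, then $\Tr T_1T_2=\Tr T_2T_1$.
\end{lem}

\begin{proof}
We have $\langle w|T_1T_2|z\rangle=\int\langle w|T_1|v\rangle\langle v|T_2|z\rangle\,dv$.
The Lipschitz property gives
\begin{align*}
1+|w-\chi_1\chi_2(z)|&\le C(1+|w-\chi_1(v)|)(1+|v-\chi_2(z)|),\\
1+|v|&\le C(1+|z|)(1+|v-\chi_2(z)|).
\end{align*}
So $\int|\langle w|T_1|v\rangle\langle v|T_2|z\rangle|\,dv$ satisfies \eqref{eq:carried} with
$\chi=\chi_1\chi_2$ and $\kappa=\kappa_1+\kappa_2$.
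Putting $w=z$, we see that the double integral for $\Tr T_1T_2$ converges absolutely.
The second claim now follows from Fubini's theorem.
\end{proof}

The next lemma shows that the value \eqref{eq:Tr} does not depend on the use of coherent states.
We write $\tr$ for the ordinary trace.

\begin{lem}\label{lem:reg}
In setting (a), let $T$ be bounded and carried by a displacing map.
Then $\Tr(TW(z))$ is a continuous function of $z$ of polynomial growth.
For a Schwartz function $\rho$ on $\R^{2d}$ and $W(\rho)=\int\rho(z)W(z)\,dz$, one has
\begin{equation}\label{eq:reg}
\tr\bigl(TW(\rho)\bigr)=\int\rho(z)\Tr\bigl(TW(z)\bigr)\,dz.
\end{equation}
\end{lem}

\begin{proof}
Up to a phase, $W(z)|w\rangle$ is $|w+z\rangle$.
Hence $|\langle w|TW(z)|w\rangle|\le C(1+|z|)^{s}(1+|w|)^{-2d-1}$ for some $s$.
This proves the first claim.
The operator $W(\rho)$ is of trace class, so the left side of \eqref{eq:reg} is
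$\int\langle w|TW(\rho)|w\rangle\,dw$, and Fubini's theorem applies.
\end{proof}

Let $\rho$ run through the rescalings of a Schwartz function of integral one that tend to the delta function.
Then $\tr(TW(\rho))\to\Tr T$, so every smooth cutoff in phase space gives the same value.
By Mehler's formula this includes Abel summation:
\begin{equation}\label{eq:abel}
\Tr T=\lim_{t\uparrow1}\tr\bigl(T\,t^{\mathcal{N}_1+\cdots+\mathcal{N}_d}\bigr),
\qquad \mathcal{N}_j=\tfrac12(\hat u_j^2+\hat p_j^2-1).
\end{equation}
Formula \eqref{eq:reg} also says that the Fourier transform of the integral kernel $T(u,u')$ along the diagonal
is a continuous function, with value $\Tr T$ at the origin.
This gives a precise meaning to the oscillatory integral $\int T(u,u)\,du$ used in the physics literature.

\subsection{Rigidity}

Characters of a finite group cannot be deformed. The usual argument for this remains valid for $\Tr$.

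\begin{prop}\label{prop:rigid}
Let $K_\ve$ $(0\le\ve\le\ve_1)$ be operators such that $\ve\mapsto K_\ve\psi$ is $C^1$ in $\cS$ for each
$\psi\in\cS$. Assume that $K_\ve$ and its derivative $\dot K_\ve$ are uniformly carried by maps $\chi_\ve$, and that
$K_\ve^n=1$ and $\chi_\ve^n=\mathrm{id}$.
If $k\ge1$ and the maps $\chi_\ve^k$ are uniformly displacing, then $\Tr K_\ve^k$ does not depend on $\ve$.
\end{prop}

\begin{proof}
The Leibniz rule holds for powers of $K=K_\ve$ by the Banach--Steinhaus theorem.
Lemma \ref{lem:product} allows us to differentiate under the integral \eqref{eq:Tr} and to permute the factors
cyclically. Thus
\[
\frac{d}{d\ve}\Tr K^k=k\Tr(\dot KK^{k-1}).
\]
Differentiating $K^n=1$ gives $\sum_{j=0}^{n-1}K^j\dot KK^{n-1-j}=0$.
Multiply this by $K^k$. Every term is then carried by $\chi_\ve^{n+k}=\chi_\ve^k$, and has the trace
$\Tr(\dot KK^{k-1})$. Hence $n\Tr(\dot KK^{k-1})=0$.
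\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace with the noncompact quantum dilogarithm}\label{s:nc}

We work in setting (a). For a real linear function $s$ on $\R^{2d}$ put $\hat s=s(\hat w)$, and define
$\xi_s\in\R^{2d}$ by $e^{\ii t\hat s}=W(t\xi_s)$.

\begin{lem}\label{lem:elementary}
(i) A product of a Weyl operator and a metaplectic operator is carried by the corresponding affine map.

(ii) Let $f:\R\to\R$ and $a:\R\to\C$ be smooth. Assume $|f'(0)|\le C$, $|f^{(j)}|\le C_j$ for $j\ge2$, and
$|a^{(j)}(t)|\le C_j(1+|t|)^\kappa$ for $j\ge0$.
Then $a(\hat s)e^{\ii f(\hat s)}$ is carried by $\chi(z)=z+f'(s(z))\xi_s$, uniformly in $f$ and $a$
subject to these bounds.
\end{lem}

\begin{proof}
In each case we write $T|z\rangle=W(\chi(z))\psi_z$, where the vectors $(1+|z|)^{-\kappa}\psi_z$ form a bounded
subset of $\cS$. This suffices, since $\langle w|\psi\rangle$ decreases rapidly in $w$, uniformly for $\psi$ in
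such a subset.
In (i), $\psi_z$ is a fixed Gaussian times a phase.
In (ii), put $\sigma=s(z)$ and $f_\sigma(t)=f(\sigma+t)-f(\sigma)-f'(\sigma)t$.
Up to a phase, $\psi_z=a(\sigma+\hat s)e^{\ii f_\sigma(\hat s)}|0\rangle$.
Each derivative of $(1+|\sigma|)^{-\kappa}a(\sigma+t)e^{\ii f_\sigma(t)}$ is bounded by a polynomial in $t$,
uniformly in $\sigma$.
After a metaplectic conjugation $\hat s$ is a multiple of $\hat u_1$, and the required bound follows.
\end{proof}

\begin{prop}\label{prop:exist}
For a regular loop, $\Tr U$ converges absolutely for every $\bb>0$.
Its modulus does not depend on the choice of $x^0$, $\iota$ and $P$.
\end{prop}

\begin{proof}
By \eqref{eq:theta}, $\varphi(\hat x_c)=\exp(\ii\theta_\bb(c\cdot\hat x)/\ve^2)$.
Here $\theta_\bb'-L$ is bounded, and so is each derivative of $\theta_\bb$ of order at least two.
Lemmas \ref{lem:elementary} and \ref{lem:product} show that $U$ is carried by
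\begin{equation}\label{eq:geps}
g_\ve(z)=\ve^{-1}\iota^{-1}\bigl(g(x^0+\ve\iota z)-x^0\bigr),
\end{equation}
which is displacing by Lemma \ref{lem:fixed}(i).
Up to a phase, other choices conjugate $U$ by an operator as in Lemma \ref{lem:elementary}(i).
This preserves the trace by Lemma \ref{lem:product}.
\end{proof}

We can now evaluate the trace for periodic loops.

\begin{thm}\label{thm:trace}
Consider a regular periodic loop with fixed point $x^0\in X$.
The eigenvalues of $dg_{x^0}$ can be labeled $\lambda_1^{\pm1},\ldots,\lambda_d^{\pm1}$ so that the following holds.
For every $\bb>0$ there is a number $\omega$ of modulus one such that
\begin{equation}\label{eq:character}
\Tr U^k=\frac{\omega^k}{\prod_{j=1}^d(1-\lambda_j^k)}
\end{equation}
for all $k$ for which $g^k$ is regular. In particular, $|\Tr U^k|=\det(1-dg_{x^0}^k)^{-1/2}$.
\end{thm}

\begin{proof}
Let $g^n=\mathrm{id}$. We take the fixed point as the origin in \eqref{eq:xhat}, and write $\doteq$ for
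equality up to a phase.

\emph{Step 1: removing the translations.}
Put $x^t=N_{c_t}(x^{t-1})$, $a_t=c_t\cdot x^{t-1}$ and $s_t(z)=c_t\cdot\iota z$.
Let $L_\bb=\theta_\bb'$, where $\bb^2=\ve^2/2\pi$, and define
\begin{equation}\label{eq:f}
f_{t,\ve}(s)=\frac{L_\bb(a_t)-L(a_t)}{\ve}\,s+\int_0^s(s-s')\,L_\bb'(a_t+\ve s')\,ds'.
\end{equation}
Taylor's formula reads
$\ve^{-2}\theta_\bb(a_t+\ve s)=\ve^{-2}\theta_\bb(a_t)+\ve^{-1}L(a_t)s+f_{t,\ve}(s)$.
Let $W_t$ be the Weyl operator with $W_t^{-1}\hat xW_t=\hat x+x^t-x^0$.
The operator $\exp(\ii L(a_t)\hat s_t/\ve)$ translates $\hat x$ by $-L(a_t)Bc_t=x^t-x^{t-1}$. Therefore
\[
\varphi(\hat x_{c_t})W_{t-1}=W_{t-1}\,e^{\ii\theta_\bb(a_t+\ve\hat s_t)/\ve^2}
\doteq W_t\,e^{\ii f_{t,\ve}(\hat s_t)}.
\]
Since $Ax^M=x^0$, conjugation by $PW_M$ sends $\hat x-x^0$ to $A(\hat x-x^0)$.
So $PW_M\doteq P_0$, where $P_0$ is a metaplectic operator for $\iota^{-1}A\iota$ that does not depend on $\ve$.
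We conclude that
\[
U\doteq U_\ve:=P_0\,e^{\ii f_{M,\ve}(\hat s_M)}\cdots e^{\ii f_{1,\ve}(\hat s_1)}.
\]

\emph{Step 2: estimates down to $\ve=0$.}
Fix $\ve_1>0$. By \eqref{eq:theta}, $L_\bb(s)$ is a smooth function of $(\ve,s)\in[0,\ve_1]\times\R$.
The function $L'_\bb(s)$ and all its derivatives in $(\ve,s)$ are bounded, and $|L_\bb-L|\le C\ve^2$.
Hence \eqref{eq:f} is smooth on $[0,\ve_1]\times\R$, with $f_{t,0}(s)=\frac12L'(a_t)s^2$ and
\[
|\partial_s^jf_{t,\ve}|\le C_j\quad(j\ge2),\qquad
|\partial_s^j\partial_\ve^{\,i}f_{t,\ve}|\le C_{ij}(1+|s|)^{2+i}\quad(i,j\ge0).
\]
Moreover $f'_{t,\ve}(s)$ differs from $\ve^{-1}(L(a_t+\ve s)-L(a_t))$ by at most $C\ve$.
It follows that $\ve\mapsto U_\ve\psi$ is $C^1$ in $\cS$.
By Lemmas \ref{lem:elementary} and \ref{lem:product}, $U_\ve$ and $\dot U_\ve$ are uniformly carried by the maps
$g_\ve$ of \eqref{eq:geps}, where $g_0=\iota^{-1}dg_{x^0}\iota$.
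If $g^k$ is regular, its unique fixed point is $x^0$.
Lemma \ref{lem:fixed}(ii) then gives $|g_\ve^k(z)-z|\ge c|z|$ with $c$ independent of $\ve\ge0$.

\emph{Step 3: rigidity.}
By Theorem \ref{thm:period}, $U_\ve^n$ is a scalar for $\ve>0$, and by continuity also for $\ve=0$.
This scalar is $\langle0|U_\ve^n|0\rangle$, a $C^1$ function of modulus one.
Divide $U_\ve$ by a $C^1$ $n$th root of it, and call the result $K_\ve$.
Then $K_\ve^n=1$, so we may assume $k\ge1$. Proposition \ref{prop:rigid} gives $\Tr K_\ve^k=\Tr K_0^k$.

\emph{Step 4: the linear case.}
Up to a phase, $K_0$ is a metaplectic operator for $g_0$.
A symplectic matrix of finite order is symplectically conjugate to a product of rotations in the $d$ coordinate
planes. So a metaplectic conjugation, which preserves $\Tr$, turns $K_0$ into
$\omega_0\prod_j\lambda_j^{\mathcal{N}_j}$ with $|\omega_0|=1$.
By \eqref{eq:abel}, $\Tr K_0^k=\omega_0^k\prod_j(1-\lambda_j^k)^{-1}$.
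As $U\doteq K_\ve$, this proves \eqref{eq:character}.
\end{proof}

\begin{cor}\label{cor:mono}
Suppose that $B$ has a maximal green sequence and that $\DT^2$ is periodic and regular.
Then $|\Tr\Phi|$ depends neither on $\bb$, nor on the sequence, nor on the leaf.
\end{cor}

\begin{proof}
Only the leaf needs comment.
By the implicit function theorem the unique fixed point moves continuously with the leaf.
The eigenvalues of the differential are $n$th roots of unity, so they stay constant.
\end{proof}

\begin{example}
Let $B$ come from an ideal triangulation of a punctured surface.
In shear coordinates $V$ is the Teichm\"uller space of complete hyperbolic structures of finite area, and its
tropical version is the space of compactly supported measured laminations \cite{FG07}.
A pseudo-Anosov class fixes no nonzero measured lamination.
By Proposition \ref{prop:exist}, the trace proposed for it in \cite{TY11} exists.
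Next let $f$ be a periodic class whose quotient is a sphere with exactly three special points, each a cone point
or a puncture. The quotient carries no measured lamination, so $f$ is regular.
Theorem \ref{thm:trace} gives $|\Tr U|=|\det_{\C}(1-f^*)|^{-1}$ for all $\bb$, where $f^*$ acts on the integrable
holomorphic quadratic differentials of the fixed Riemann surface.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace with the tetrahedron index}\label{s:index}

In this section we assume that
\begin{equation}\label{eq:assume}
\det B\neq0,\quad\text{and the entries of each row of $B$ have greatest common divisor $1$.}
\end{equation}
Both conditions are preserved by mutation.

\subsection{The operator of a loop}

Let $0<q<1$. As in \cite{GT24}, let $\mathcal{T}$ act on functions on $\Z^I$ by
$Y^\gamma|\eta\rangle=q^{\langle\gamma,\eta\rangle}|\eta+\gamma\rangle$.
Fix $\gamma\ne0$ and a line $\eta+\Z\gamma$.
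Put $m=\langle\gamma,\eta\rangle$, and identify $|\eta+j\gamma\rangle$ with $z^j$.
On this line $Y^\gamma$ is multiplication by $q^mz$.
We define $F_\gamma$ on each line as multiplication, on the circle $|z|=1$, by the generating function of the
tetrahedron index,
\begin{equation}\label{eq:F}
F_m(z)=\frac{\Psi_q(q^mz)}{\Psi_q(q^m/z)}
=z^{\min(m,0)}\prod_{j\ge0}\frac{1+q^{2j+1+|m|}/z}{1+q^{2j+1+|m|}z}.
\end{equation}
For $m<0$ the second expression follows by pairing the factors containing $q^e$ and $q^{-e}$.
The zeros of $F_m$ are $-q^{e}$ and its poles are $-q^{-e}$, where $e=|m|+1,|m|+3,\ldots$; all are simple.
The operator $F_\gamma$ is unitary on $\ell^2(\Z^I)$ and has real matrix entries.

To the loop \eqref{eq:g} we attach
\[
R=F_{c_1}\cdots F_{c_M}P_A,\qquad P_A|\eta\rangle=|A^T\eta\rangle.
\]
For the loop $\DT^2$ of \S\ref{ss:mono} this operator is $\Phi^{\ind}$.
Some conventions lead to its inverse, which is its transpose and has the same trace.

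\subsection{Periodicity}

We need the analogue of Theorem \ref{thm:period} for $R$.
The proof adapts the Schwartz space method of \cite{FG09}.

The monomial parts identify the $t$th seed along the loop with a basis $(e_i^{(t)})_{i\in I}$ of $\Z^I$.
This basis contains $c_t$, and the next one contains $-c_t$.
Let $\cU_t\subset\mathcal{T}$ be the algebra of those Laurent polynomials of the $t$th seed that remain Laurent
in every seed. The map $a\mapsto a'=\Psi_q(Y^{c_t})\,a\,\Psi_q(Y^{c_t})^{-1}$ is a bijection $\cU_{t+1}\to\cU_t$.
The quantum Laurent phenomenon \cite{BZ05} gives
\begin{equation}\label{eq:laurent}
Y^\delta\in\cU_t\quad\text{if }\langle e_i^{(t)},\delta\rangle\le0\text{ for all }i.
\end{equation}
Indeed, such a $Y^\delta$ is a cluster monomial in the quantum torus of the lattice $B^{-1}\Z^I$.
Let $\mathcal{D}_t$ be the space of $v\in\ell^2(\Z^I)$ such that $av\in\ell^2(\Z^I)$ for all $a\in\cU_t$.
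It contains the functions of finite support.

\begin{lem}\label{lem:intertwine}
For $v\in\mathcal{D}_{t+1}$ and $a\in\cU_{t+1}$ one has $a'F_{c_t}v=F_{c_t}av$.
In particular, $F_{c_t}\mathcal{D}_{t+1}\subset\mathcal{D}_t$.
\end{lem}

\begin{proof}
Put $\gamma=c_t$, and let $v(z)$ be the restriction of $v$ to a line $\eta+\Z\gamma$.
If $\langle\gamma,\delta\rangle=\nu$, then $Y^\delta$ maps this line to the line through $\eta+\delta$, on which
$m$ is replaced by $m+\nu$. It acts on Laurent series by $v(z)\mapsto q^{\langle\delta,\eta\rangle}v(q^{-\nu}z)$.
We have $(Y^\delta f(Y^\gamma))'=Y^\delta\tilde f(Y^\gamma)$, where
\[
\frac{\tilde f(Y)}{f(Y)}=\frac{\Psi_q(q^{2\nu}Y)}{\Psi_q(Y)}=
\begin{cases}\prod_{j=0}^{\nu-1}(1+q^{2j+1}Y)&\nu\ge0,\\[1mm]
D_{-\nu}(Y)^{-1}&\nu<0,\end{cases}
\qquad D_e(Y):=\prod_{j=1}^{e}(1+q^{1-2j}Y).
\]

We first locate the poles of $v(z)$.
By \eqref{eq:assume} there are vectors $\delta$ with any prescribed $\nu\in\Z$ and with arbitrarily negative
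pairings with the remaining vectors of either basis.
So by \eqref{eq:laurent}, $\cU_{t+1}$ contains a monomial $Y^\delta$ for each $\nu\ge0$, and an element
$Y^\delta D_e(Y^\gamma)$ for each $\nu=-e<0$.
The monomials show that the series $v(z)$ converges for $|z|>1$.
The other elements show that the series $D_e(q^mz)v(z)$ converges for $|z|>q^e$.
Both series have bounded $L^2$ means near their boundary circles, which excludes poles on those circles.
Hence $v(z)$ is meromorphic on $\C^\times$ and has no pole in $|z|\ge1$, while $D_e(q^mz)v(z)$ has no pole in
$|z|\ge q^e$.

A pole of $v$ is therefore simple and lies at $-q^{e}$, where $e=2j-1-m\ge1$ for some $j\ge1$.
It must be cancelled by $D_e(q^mz)$ for this value of $e$, so $j\le e$.
The inequalities $1\le j\le e$ say that $e\ge|m|+1$.
Thus every pole of $v$ is a zero of $F_m$, and $F_mv$ has no pole in $0<|z|\le1$.

Now write $a$ as a sum of terms $Y^\delta f(Y^\gamma)$ with the $\delta$ in distinct cosets of $\Z\gamma$.
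For each term both $f$ and $\tilde f$ are Laurent polynomials.
We claim that
\[
f(q^mz)v(z)\qquad\text{and}\qquad\tilde f(q^mz)F_m(z)v(z)
\]
have no pole in the closed annulus between the radii $1$ and $q^{-\nu}$.
For $\nu<0$ this was just shown, since $f=\tilde fD_{-\nu}$.
For $\nu\ge0$, a pole of $F_m$ in the annulus is $-q^{-e}$ with $|m|+1\le e=2j+1+m\le\nu$.
Then $0\le j\le\nu-1$, so $\tilde f(q^mz)$ cancels it.
By the claim, the substitution $z\mapsto q^{-\nu}z$ in the two Laurent series agrees with the substitution in the
meromorphic functions. The assertion for this term and this line now reduces to
\[
\tilde f(q^{m-\nu}z)\,F_m(q^{-\nu}z)=F_{m+\nu}(z)\,f(q^{m-\nu}z),
\]
which follows from the first expression in \eqref{eq:F}.
\end{proof}

\begin{prop}\label{prop:Rn}
If $g^n=\mathrm{id}$, then $R^n=\pm1$.
\end{prop}

\begin{proof}
The operator $P_A$ conjugates $Y^\gamma$ into $Y^{A^T\gamma}$, so it maps $\mathcal{D}_1$ onto $\mathcal{D}_{M+1}$.
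By Lemma \ref{lem:intertwine} and \eqref{eq:gstar}, $R$ preserves $\mathcal{D}_1$, and $Ra=g^*(a)R$ on
$\mathcal{D}_1$ for $a\in\cU_1$.
Theorem \ref{thm:period} gives $R^nY^\delta v=Y^\delta R^nv$ for $v$ of finite support and $\delta$ as in
\eqref{eq:laurent} with $t=1$.

The operator $Y^\delta$ is the product of the shift by $\delta$ and the positive diagonal operator
$q^{\langle\delta,\cdot\rangle}$, and these commute.
So it is normal, and the functions of finite support form a core.
By Fuglede's theorem $R^n$ commutes with both factors.
The vectors $\delta$ in question generate $\Z^I$, and $\det B\ne0$.
Hence $R^n$ is diagonal and commutes with all shifts, so it is a scalar.
This scalar is real and of modulus one.
\end{proof}

\subsection{Evaluation of the trace}

\begin{thm}\label{thm:index}
Assume \eqref{eq:assume}. For a regular periodic loop and $0<q<1$, the sum
$\Tr R=\sum_\eta\langle\eta|R|\eta\rangle$ converges absolutely and equals $1$.
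\end{thm}

\begin{proof}
Fix $q_1<1$. The infinite product in \eqref{eq:F} is holomorphic and bounded, uniformly in $m$, in the region
$|q|\le q_1$, $q_1^{1/2}\le|z|\le q_1^{-1/2}$. It equals $1$ at $q=0$.
By Cauchy's estimates, its Laurent coefficients and their $q$-derivatives decay exponentially, uniformly in $m$ and
in $q$ from a compact subset of $[0,q_1)$.
In setting (b), therefore, $F_\gamma$ is $C^1$ in $q$ on $\cS$, and $F_\gamma$ and $\partial_qF_\gamma$ are
uniformly carried by
\[
\chi_\gamma(\eta)=\eta+\min(\langle\gamma,\eta\rangle,0)\,\gamma.
\]
Thus $R$ and $\partial_qR$ are uniformly carried by $\chi=\chi_{c_1}\cdots\chi_{c_M}A^T$.
At $q=0$ the operator $R$ is the permutation matrix of $\chi$.

The substitution $x=-B\eta$ turns $\chi_\gamma$ into $(N_\gamma^{\trop})^{-1}$ and $A^T$ into $A^{-1}$.
So it turns $\chi$ into $(g^{\trop})^{-1}$.
Hence $\chi$ is displacing, $\chi^n=\mathrm{id}$, and the only fixed point of $\chi$ is $0$.
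The sign in Proposition \ref{prop:Rn} is continuous in $q$, and it is $+$ at $q=0$.
Proposition \ref{prop:rigid} now shows that $\Tr R$ equals its value at $q=0$, which is $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$Y$-systems and Argyres--Douglas theories}\label{s:AD}

Let $G$ be a connected $ADE$ diagram with vertex set $S$, rank $r$ and Coxeter number $h$.
Throughout this section,
\[
\ell\ge2,\qquad\gcd(h,\ell)=1,\qquad p=h+\ell,\qquad\zeta=e^{2\pi\ii/p}.
\]
Only diagrams of type $A$ have odd Coxeter number.
So the pairs $(G,A_{\ell-1})$ exhaust, up to order, the pairs of $ADE$ diagrams with coprime Coxeter numbers.

\subsection{The square product quiver}

Let $I=S\times\{1,\ldots,\ell-1\}$.
Let $J$ and $J'$ be the adjacency matrices of $G$ and $A_{\ell-1}$, acting on the first and the second factor
of $\R^I$.
Choose a bipartition $\epsilon:S\to\Z/2\Z$ of $G$, and give the vertex $i=(a,m)$ the parity
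$\epsilon(i)=\epsilon(a)+m$. The BPS quiver of the theory $(G,A_{\ell-1})$ is the square product \cite{CNV10,Ke13}
\[
b_{ij}=(-1)^{\epsilon(i)}(J-J')_{ij}.
\]
The eigenvalues of $J-J'$ are $2\cos(\pi m_a/h)-2\cos(\pi m/\ell)$, where the $m_a$ are the exponents of $G$ and
$0<m<\ell$. They are nonzero by coprimality. Hence \eqref{eq:assume} holds, and $X=V=\R^I$.

Mutation at all even vertices changes $B$ into $-B$, and mutation at all odd vertices then restores $B$.
We call each of these a step, and denote the loop of two steps by $\tau$.
It acts as the shift $u\mapsto u+2$ on the solutions of the $Y$-system
\begin{equation}\label{eq:Y}
x(u-1)+x(u+1)=J\,L(x(u))-J'L(-x(u)).
\end{equation}
Here $L$ is applied to each component, and $x_i(u)$ is defined for $u\equiv\epsilon(i)$ mod $2$.
The coordinates of the initial seed are $x_i(0)$ for even $i$ and $-x_i(-1)$ for odd $i$.
Keller's periodicity theorem \cite{Ke13} states that
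\begin{equation}\label{eq:keller}
\tau^p=\mathrm{id}.
\end{equation}

We shall use a standard fact on a Weyl group with Coxeter number $h$ and bipartite Coxeter element $c_0c_1$.
The alternating products of $c_0$ and $c_1$ with at most $h$ factors are reduced, and those with $h$ factors equal
the longest element $w_0$.
Part (i) of the next lemma is known; compare \cite{CNV10,Ke11}.

\begin{lem}\label{lem:tau}
(i) The first $\ell$ steps form a maximal green sequence, and $\DT^2=\tau^\ell$.

(ii) If $k$ is prime to $p$, then $\tau^k$ is regular.
\end{lem}

\begin{proof}
(i) As long as the mutations are green, a step negates the $c$-vector of each mutated vertex and adds it to the
$c$-vectors of its $J'$-neighbors.
On each copy of $A_{\ell-1}$, the $c$-vectors after $j$ steps are thus the images of the simple roots under an
alternating product with $j$ factors.
The fact just recalled shows that the first $\ell$ steps are green, and that the final $c$-vector at $(a,m)$ is
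$-e_{(a,\ell-m)}$.
So $\DT$ sends a solution $x_{a,m}(u)$ to $x_{a,\ell-m}(u+\ell)$, and its square is $\tau^\ell$.

(ii) By \eqref{eq:keller}, $\tau$ is a power of $\tau^k$, so it suffices to take $k=1$.
A fixed point of $\tau^{\trop}$ gives a constant solution of the tropicalization of \eqref{eq:Y}.
With $x^\pm=[\pm x]_+$, this means $(2-J)x^+=(2-J')x^-$. Hence
\[
0=x^+\cdot x^-=x^+\cdot(2-J')^{-1}(2-J)\,x^+.
\]
The matrices $2-J$ and $2-J'$ commute and are positive definite. Therefore $x^+=x^-=0$.
\end{proof}

\subsection{The $T$-system and its monodromy}

Consider the positive solutions of the restricted $T$-system
\begin{equation}\label{eq:T}
T_{a,m}(u-1)T_{a,m}(u+1)=T_{a,m-1}(u)T_{a,m+1}(u)+\prod_{b\sim a}T_{b,m}(u)\qquad(0<m<\ell),
\end{equation}
with $T_{a,0}=T_{a,\ell}=1$. Here $T_i(u)$ is defined for $u\not\equiv\epsilon(i)$, and $b\sim a$ means adjacency
in $G$. Put $x(u)=(J-J')\log T(u)$, and write $\Sigma(u)=\log T(u-1)+\log T(u+1)$. By \eqref{eq:T},
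\[
L(x(u))=\Sigma(u)-J'\log T(u),\qquad L(-x(u))=\Sigma(u)-J\log T(u).
\]
As $J$ and $J'$ commute, $x$ solves \eqref{eq:Y}.
On the initial data at $u=-1,0$, this correspondence is the invertible map $J-J'$.
We may therefore regard $\tau$ as the shift on the positive solutions of \eqref{eq:T}.
These form a manifold of dimension $r(\ell-1)$, and they have period $2p$ in $u$.

Let $\mathsf{G}$ be the simply connected complex group of type $G$, with Lie algebra $\mg$.
Let $\mathsf{B}_\pm=\mathsf{H}\mathsf{N}_\pm$ be opposite Borel subgroups, and let $\phi_a:SL_2\to\mathsf{G}$
be the root homomorphisms.
Let $\Delta_a$ be the matrix coefficient of the highest weight vector in the fundamental representation of highest
weight $\varpi_a$. It is invariant on both sides under $\phi_b(SL_2)$ for $b\ne a$.
Put $S_u=\{a\in S\mid\epsilon(a)\equiv u\}$. For numbers $t_a(u)$ with $a\in S_u$, define
\[
E(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad
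C_u=\prod_{a\in S_u}\phi_a\bigl(E(t_a(u))\bigr),\qquad C_{[u,v]}=C_uC_{u+1}\cdots C_v.
\]
The factors of $C_u$ commute.
Any $h$ consecutive blocks $C_u$ spell a reduced word for $w_0$.
Consequently, with $\bar w_0$ the standard lift of $w_0$,
\begin{equation}\label{eq:cell}
(t_a(v))_{u\le v<u+h}\mapsto C_{[u,u+h-1]}\quad\text{is an isomorphism onto }
\mathsf{N}_+\bar w_0=\bar w_0\mathsf{N}_-.
\end{equation}

Solving $T$-systems by generalized minors is a known device \cite{GLS11}.
For $G$ of type $A$, the next lemma is the relation between friezes and difference equations with trivial
monodromy \cite{MOST14}.

\begin{lem}\label{lem:central}
Let $T$ be a positive solution of \eqref{eq:T}, and put $t_a(u)=T_{a,1}(u)$. Then
\begin{equation}\label{eq:minor}
T_{a,m}(u)=\Delta_a\bigl(C_{[u-m+1,u+m-1]}\bigr)\qquad(1\le m\le\ell),
\end{equation}
and $C_{[0,2p-1]}$ is central in $\mathsf{G}$.
\end{lem}

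\begin{proof}
Denote the right side of \eqref{eq:minor} by $\tilde T_{a,m}(u)$ for all $m\ge1$, and put $\tilde T_{a,0}=1$.
Let $a\in S_{u+m}$. Let $Q$ be the $2\times2$ block of $C_{[u-m+1,u+m-1]}$ for the weights $\varpi_a$ and
$\varpi_a-\alpha_a$ of the $a$th fundamental representation.
By \cite[Theorem 1.17]{FZ99}, the determinant of this block is the product of the minors $\Delta_b$ with $b\sim a$.
Thus $\det Q=\prod_{b\sim a}\tilde T_{b,m}(u)$.
The form of $E(t)$ and the invariance of $\Delta_a$ give
\[
E(t_a(u-m))\,Q\,E(t_a(u+m))=
\begin{pmatrix}\tilde T_{a,m+1}(u)&-\tilde T_{a,m}(u-1)\\ \tilde T_{a,m}(u+1)&-\tilde T_{a,m-1}(u)\end{pmatrix}.
\]
Taking determinants, we see that $\tilde T$ satisfies \eqref{eq:T} for all $m\ge1$.
Induction on $m$ yields \eqref{eq:minor}, and the equation for $m=\ell$ yields $\tilde T_{a,\ell+1}=0$.

Define an element $w(u,j)$ of the Weyl group by $C_{[u,u+2\ell+j-1]}\in\mathsf{B}_-w(u,j)\mathsf{B}_+$.
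Let $\mathsf{W}_u$ be the group generated by the commuting reflections $s_a$ $(a\in S_u)$, and let $c_u$ be their
product. We claim that
\begin{equation}\label{eq:birkhoff}
w(u,j)=c_uc_{u+1}\cdots c_{u+j-1}\qquad(0\le j\le h).
\end{equation}
Recall that $\Delta_a$ vanishes nowhere on $\mathsf{B}_-w\mathsf{B}_+$ if $w\varpi_a=\varpi_a$, and vanishes
identically there otherwise.
Since $C_u$ lies in the Levi subgroup of $S_u$, we also have
\[
w(u,j)\in w(u,j-1)\mathsf{W}_{u+j-1}\cap\mathsf{W}_u\,w(u+1,j-1).
\]
For $j=0$ every $\Delta_a$ takes the value $T_{a,\ell}=1$, so $w(u,0)=1$.
For $j=1$ we have $w(u,1)\in\mathsf{W}_u$, and $\Delta_a$ takes the value $\tilde T_{a,\ell+1}=0$ for all
$a\in S_u$. So $w(u,1)=c_u$.

For $2\le j\le h$ put $v=c_{u+1}\cdots c_{u+j-2}$.
By induction, $w(u,j)=c_uvy'=yvc_{u+j-1}$ with $y\in\mathsf{W}_u$ and $y'\in\mathsf{W}_{u+j-1}$.
Both groups are abelian of exponent at most two, so $yvy'=c_uvc_{u+j-1}$.
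The right side is a reduced product, which forces $y=c_u$. This proves \eqref{eq:birkhoff}.

Any $2\ell+h$ consecutive blocks therefore have their product in $\mathsf{B}_-w_0\mathsf{B}_+$.
By \eqref{eq:cell}, adding $h$ blocks on the left gives an element of $\mathsf{B}_+$, and adding them on the right
gives an element of $\mathsf{B}_-$.
Hence $H_u:=C_{[u,u+2p-1]}$ lies in $\mathsf{H}$ for every $u$.
Periodicity gives $H_uC_u=C_uH_{u+1}$.
As $t_a(u)\neq0$, uniqueness in the Bruhat decomposition shows that $\alpha_a(H_u)=1$ for $a\in S_u$.
Then $H_u$ commutes with $C_u$, so $H_{u+1}=H_u$. Thus all simple roots are trivial on $H_0$.
\end{proof}

\subsection{Exponents}

By Lemmas \ref{lem:fixed} and \ref{lem:tau}, $\tau$ has a unique fixed point $x^0$.
The following formula was conjectured by Mizuno \cite{M20}, for arbitrary type and level.
He proved it for $G=A_1$, and for type $A$ with $\ell=2$.
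The classical types with $\ell=2$ are studied in \cite{T24}.

\begin{thm}\label{thm:exponents}
With $\alpha$ running over all roots of $G$,
\begin{equation}\label{eq:exponents}
\det(z-d\tau_{x^0})=\Bigl(\frac{z^p-1}{z-1}\Bigr)^{r}\prod_{\alpha}\bigl(z-\zeta^{\hgt\alpha}\bigr)^{-1}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the tangent space.}
Let $\mathcal{E}\cong\C^{rp}$ be the space of arrays $(t_a(u))$ of period $2p$.
The shift $\sigma:u\mapsto u+2$ acts on it with each eigenvalue $\zeta^j$ occurring $r$ times.
Define $\mu:\mathcal{E}\to\mathsf{G}$ by $\mu(t)=C_{[0,2p-1]}$.
By Lemma \ref{lem:central}, the map $T\mapsto(T_{a,1}(u))$ sends the positive solutions into one fiber of $\mu$.
It is an immersion, since \eqref{eq:minor} provides a left inverse.

At the fixed point the numbers $t_a(u)>0$ do not depend on $u$.
Put $\mathsf{M}=C_0C_1$ there, so that $\mathsf{M}^p$ is central.
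Let $D=d\mu\cdot\mu^{-1}:\mathcal{E}\to\mg$ be the differential at this point.
From $\mu(\sigma t)=C_{[0,1]}^{-1}\mu(t)C_{[0,1]}$ we get $D\sigma=\Ad(\mathsf{M})^{-1}D$.

We show that $D$ is surjective.
Its image is spanned by the vectors $\Ad(C_{[0,u-1]})\mathsf{e}_a$ with $u\ge0$ and $a\in S_u$, where the
$\mathsf{e}_a$ are the simple root vectors.
Let $\xi$ be orthogonal to the image under the Killing form, and put $\xi_u=\Ad(C_{[0,u-1]})^{-1}\xi$.
By \eqref{eq:cell}, each $\xi_u$ is orthogonal to $\operatorname{Lie}\mathsf{N}_+$.
So $\xi_u\in\operatorname{Lie}\mathsf{B}_+$, and then $\xi_{u+h}\in\operatorname{Lie}\mathsf{B}_-$.
Hence $\xi_u\in\operatorname{Lie}\mathsf{H}$ for all $u\ge h$.
For such $u$ the relation $\xi_{u+1}=\Ad(C_u)^{-1}\xi_u$ forces $\alpha_a(\xi_u)=0$ for $a\in S_u$, because
$t_a(u)\ne0$. Then $\xi_{u+1}=\xi_u$, and so $\xi=0$.

It follows that $\dim\ker D=rp-r(h+1)=r(\ell-1)$.
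Thus $\ker D$ is the complexified tangent space of the manifold of solutions.
Let $\mg_j$ be the $\zeta^j$-eigenspace of $\Ad(\mathsf{M})$. Since $\dim\mg_j=\dim\mg_{-j}$, we have shown that
\begin{equation}\label{eq:mult}
\text{the multiplicity of $\zeta^j$ in $d\tau_{x^0}$ is }r-\dim\mg_j.
\end{equation}

\emph{Step 2: neither $1$ nor $\zeta$ is an eigenvalue.}
For $1$ this is Lemma \ref{lem:fixed}(ii).
An eigenvector for $\zeta$ would give a nonzero solution $\delta\log T_i(u)=e^{\pi\ii u/p}v_i$ of the
linearization of \eqref{eq:T}. That is,
\[
2\cos(\pi/p)\,v_i=\beta_i(Jv)_i+(1-\beta_i)(J'v)_i\qquad(i\in I)
\]
with some numbers $0<\beta_i<1$.
Let $v^0$ be the positive common eigenvector of $J$ and $J'$.
Its eigenvalues are $2\cos(\pi/h)$ and $2\cos(\pi/\ell)$.
At a vertex where $|v_i|/v^0_i$ is largest we get $\cos(\pi/p)\le\max(\cos(\pi/h),\cos(\pi/\ell))$, which is false.
By \eqref{eq:mult}, $\dim\mg_0=\dim\mg_1=r$.

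\emph{Step 3: the conjugacy class of $\mathsf{M}$.}
Let $\alpha_0$ be the lowest root, and let $n_0=1,n_1,\ldots,n_r$ be the marks of the extended Dynkin diagram.
Their sum is $h$.
After a conjugation, $\Ad(\mathsf{M})$ lies in the adjoint torus and acts on the root space of $\alpha_a$ by
$\zeta^{k_a}$, where the $k_a$ are nonnegative integers with $\sum_{a=0}^rn_ak_a=p$ \cite[\S8.6]{K90}.
The equality $\dim\mg_0=r$ says that all $k_a\ge1$.
Then $\mg_1$ is the sum of the root spaces of those $\alpha_a$ $(0\le a\le r)$ for which $k_a=1$.
So there is exactly one index $j$ with $k_j\neq1$, and $n_j(k_j-1)=p-h=\ell$.

Every prime that divides a mark divides $h$. These primes are $2$ in type $D$; $2,3$ in types $E_6$ and $E_7$;
and $2,3,5$ in type $E_8$. As $\gcd(h,\ell)=1$, we get $n_j=1$.
The roots $\alpha_a$ with $a\ne j$ then form a base of the root system, and $\Ad(\mathsf{M})$ acts on each of their
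root spaces by $\zeta$.
So the eigenvalues of $\Ad(\mathsf{M})$ are the numbers $\zeta^{\hgt\alpha}$, together with $1$ taken $r$ times.
With \eqref{eq:mult} this gives \eqref{eq:exponents}.
\end{proof}

\subsection{Proof of the conjecture}

The $S$-matrix of the minimal model $W_G(h,p)$ was computed in \cite{FKW92}.
Let $e_G$ be the determinant of the Cartan matrix of $G$.
After the Weyl denominator formula is applied, the vacuum entry satisfies
\begin{equation}\label{eq:S00}
|S_{00}|=\frac{1}{\sqrt{e_G\,(hp)^r}}\prod_{\alpha>0}
4\Bigl|\sin\frac{\pi p\hgt\alpha}{h}\,\sin\frac{\pi h\hgt\alpha}{p}\Bigr|.
\end{equation}
We arrive at the main result of the paper.

\begin{thm}\label{thm:main}
Let $G$ be an $ADE$ diagram, and let $\ell\ge2$ be prime to its Coxeter number $h$.
Let $\Phi$ and $\Phi^{\ind}$ be the monodromy operators of $(G,A_{\ell-1})$ for any maximal green sequence.
For all $\bb>0$, all $0<q<1$ and all $k\ge1$ prime to $p=h+\ell$,
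\begin{equation}\label{eq:main}
|\Tr\Phi^k|=p^{-r/2}\prod_{\alpha>0}2\Bigl|\sin\frac{\pi kh\hgt\alpha}{p}\Bigr|,
\qquad \Tr(\Phi^{\ind})^k=1.
\end{equation}
In particular, the Gaiotto--Kim conjecture \eqref{eq:GK} holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:tau} and \eqref{eq:keller}, the loops $\DT^2=\tau^\ell$ and $\DT^{2k}=\tau^{k\ell}$ are periodic
and regular. The second formula is Theorem \ref{thm:index} for the latter loop.
Since $\zeta^{k\ell}=\zeta^{-kh}$ is a primitive $p$th root of unity, Theorem \ref{thm:exponents} gives
\[
\det(1-d\tau_{x^0}^{k\ell})=p^r\prod_{\alpha}\bigl(1-\zeta^{-kh\hgt\alpha}\bigr)^{-1}
=p^r\prod_{\alpha>0}\Bigl(2\sin\frac{\pi kh\hgt\alpha}{p}\Bigr)^{-2}.
\]
The first formula now follows from Theorem \ref{thm:trace}.

It remains to compare the case $k=1$ with \eqref{eq:S00}.
For $\eta=e^{2\pi\ii/h}$ one has $\prod_\alpha(1-\eta^{\hgt\alpha})=e_Gh^r$, where the product is over all roots.
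This is the statement that the $S$-matrix of the affine Lie algebra at level zero is $1$ \cite[\S13.8]{K90}.
The right side is rational and $p$ is prime to $h$, so the identity remains true with $\eta^p$ in place of $\eta$.
Hence $\prod_{\alpha>0}2|\sin(\pi p\hgt\alpha/h)|=\sqrt{e_Gh^r}$, and \eqref{eq:S00} reduces to
the first formula in \eqref{eq:main} with $k=1$.
\end{proof}

\begin{example}
For $(A_1,A_2)$ one has $p=5$ and $|\Tr\Phi^k|=\frac{2}{\sqrt5}|\sin\frac{2\pi k}{5}|$.
For $k=1$ this is $|S_{00}|$ of the Lee--Yang model, and for $k=2$ it is $S_{00}$ of the Fibonacci category.
In general \eqref{eq:main} shows that the numbers $|\Tr\Phi^k|^2$ are the Galois conjugates of $|S_{00}|^2$,
as expected in \cite{DGNPY20,GJKK25}.
\end{example}

\begin{remark}
We have not determined the overall phase $\omega$ in \eqref{eq:character}, nor treated insertions of line operators.
For pairs whose Coxeter numbers are not coprime, Corollary \ref{cor:mono} applies whenever $\DT^2$ is regular,
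but we have not identified the value with an entry of an $S$-matrix.
\end{remark}

\appendix

\section{The phase of the noncompact quantum dilogarithm}\label{s:app}

For $\bb>0$ and real $z$, Faddeev's function is
\[
\varphi(z)=\exp\Bigl(\frac14\int_{\R+\ii0}\frac{e^{-2\ii zw}}{\sinh(\bb w)\sinh(w/\bb)}\frac{dw}{w}\Bigr).
\]
It has modulus one and satisfies the inversion relation (see \cite{KN11})
\begin{equation}\label{eq:inv}
\varphi(z)\varphi(-z)=\varphi(0)^2e^{\pi\ii z^2}.
\end{equation}

\begin{lem}
There is a real smooth function $\theta_\bb$ such that
\begin{equation}\label{eq:theta}
\varphi\Bigl(\frac{s}{2\pi\bb}\Bigr)=\exp\Bigl(\frac{\ii\,\theta_\bb(s)}{2\pi\bb^2}\Bigr),\qquad
\theta_\bb'(s)=\int_\R L(s+\bb^2\xi)\,L''(\xi)\,d\xi.
\end{equation}
\end{lem}

\begin{proof}
Define $\theta_\bb$ by the integral for $\log\varphi$.
Substituting $w=\pi\bb k$ and differentiating three times, we find
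\[
\theta_\bb'''(s)=\frac1{2\pi}\int_\R\frac{\pi k}{\sinh\pi k}\cdot\frac{\pi\bb^2k}{\sinh\pi\bb^2k}\,e^{-\ii sk}\,dk.
\]
The function $L''(\xi)=(2\cosh\frac\xi2)^{-2}$ is an even probability density with Fourier transform
$\pi k/\sinh\pi k$. So the two sides of the second formula in \eqref{eq:theta} have the same second derivative.
Both tend to zero as $s\to-\infty$. For $\theta'_\bb$ this is seen by moving the contour slightly upward.
Hence they are equal.
\end{proof}

\end{document}
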